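\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\numberwithin{equation}{section}

\title[Small scale formation in the IPM equation]{A short proof of small scale formation in the incompressible porous media equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kiselev and Yao on infinite-in-time growth of Sobolev norms for the incompressible porous media (IPM) equation in the plane. A single splitting of a Fourier integral shows that the density decays in $\dot H^{-1/2}$, and growth in every $\dot H^s$, $s>0$, follows by H\"older's inequality. We also give short proofs of their growth theorem on the torus and of their two instability theorems.
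\end{abstract}

\maketitle

\section{Introduction}

The two-dimensional incompressible porous media (IPM) equation is
\begin{equation}\label{ipm}
\partial_t\rho+u\cdot\nabla\rho=0,\qquad \nabla\cdot u=0,\qquad u+\nabla p=-(0,\rho),
\end{equation}
with density $\rho$, velocity $u$ and pressure $p$. The domain $\Omega$ will be the plane $\R^2$, the torus $\T^2=[-\pi,\pi)^2$, or the strip $S=\T\times[-\pi,\pi]$ with $u_2=0$ on $\partial S$. Eliminating the pressure gives
\begin{equation}\label{bs}
u=\nabla^\perp(-\Delta)^{-1}\partial_1\rho,\qquad \nabla^\perp=(-\partial_2,\partial_1),
\end{equation}
where on $S$ the Laplacian carries the Dirichlet condition.

For local well-posedness we refer to \cite{CGO,CCL}. Kiselev and Yao \cite{KY} found large classes of data whose solutions either lose smoothness or have unbounded Sobolev norms as $t\to\infty$. Finite-time blow-up has since been obtained with a source term \cite{CM,ABC}, and the recent preprints \cite{Dai,Zheng} construct it for the unforced equation on $\T^2$. Those constructions use specially designed data, whereas the growth theorems of \cite{KY} need only symmetry and sign conditions.

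The purpose of this note is to simplify the proof of the main theorem of \cite{KY}, stated below as Theorem~\ref{thm_plane}. We also reprove the other three theorems of that paper, and we keep its numbering. As in \cite{KY}, the starting point is the decrease of the potential energy, which makes $\|u(t)\|_{L^2}^2$ integrable in time. Everything we need, including this fact, is proved here.

\subsection{Small scale formation}
The three settings of \cite{KY} are the following.

\smallskip
(S1) $\Omega=\R^2$, and $\rho_0\in C_c^\infty(\R^2)$ is odd in $x_2$ and nonnegative for $x_2>0$.

(S2) $\Omega=\T^2$, and $\rho_0\in C^\infty(\T^2)$ is odd in $x_2$.

(S3) $\Omega=S$, and $\rho_0\in C^\infty(S)$.

\begin{theorem}\label{thm_plane}
Let $\rho$ be a global smooth solution of \eqref{ipm} whose initial data $\rho_0\not\equiv0$ satisfy (S1). Then
\begin{equation}\label{mixing}
\int_0^\infty\|\rho(t)\|_{\dot H^{-1/2}}^8\,dt\le C(\rho_0),
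\end{equation}
and for every $s>0$,
\begin{equation}\label{plane_growth}
\int_0^\infty\|\rho(t)\|_{\dot H^s}^{-4/s}\,dt\le C(s,\rho_0),\qquad
\limsup_{t\to\infty}t^{-s/4}\|\rho(t)\|_{\dot H^s}=\infty.
\end{equation}
\end{theorem}

Here \eqref{plane_growth} is \cite[Theorem 1.1]{KY}. The stronger statement \eqref{mixing} appears to be new, and it is easier to prove. The argument in \cite{KY} divides the time axis according to the size of $\|u\|_{L^2}$. When this norm is small, it locates half of the mass of $|\hat\rho|^2$ in a thin cone, removes two triangles of prescribed area from the cone, and estimates their height. The remaining times are handled by a separate interpolation inequality. Kiselev, Park and Yao \cite[Lemma 2.2]{KPY} later stated the resulting bound without the smallness condition.

We do not locate the Fourier mass, and there are no cases. We split the integral defining $\|\rho\|_{\dot H^{-1/2}}^2$ at a radius that depends on the direction, and read off
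\[
\|\rho(t)\|_{\dot H^{-1/2}}^8\le C(\rho_0)\|u(t)\|_{L^2}^2\qquad\text{for all }t\ge0.
\]
The exponent $s$ enters only afterwards, through H\"older's inequality. This route also shows that $\|\rho(t)\|_{\dot H^s}\to\infty$, and not merely along a sequence of times; see Remark~\ref{rmk_limit}.

The tools are classical. The splitting is a directional version of the one in the proof of Nash's inequality \cite{Nash}, and the two-parameter weight resembles that in Hardy's proof of Carlson's inequality \cite{Hardy}. The use of $\|\hat\rho\|_{L^\infty}\le C\|\rho_0\|_{L^1}$ in this problem comes from \cite{KY}. The $\dot H^{-1/2}$ norm is a standard measure of mixing \cite{MMP}, and passing from decay of negative norms to growth of positive ones is routine in that subject \cite{ACM}. A different anisotropic Nash inequality, for Darcy flows in bounded domains, is proved in \cite{KS}.

On the torus, the density is also required to vanish on a vertical line.

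\begin{theorem}[{\cite[Theorem 1.2]{KY}}]\label{thm_torus}
Let $\rho$ be a global smooth solution of \eqref{ipm} whose initial data $\rho_0\not\equiv0$ satisfy (S2), are even in $x_1$, vanish on $\{x_1=0\}$, and are nonnegative on $[0,\pi]^2$. Then for every $s>-\frac12$,
\begin{equation}\label{torus_growth}
\int_0^\infty\|\partial_1\rho(t)\|_{\dot H^s}^{-\frac{2}{2s+1}}\,dt\le C(s,\rho_0),\qquad
\limsup_{t\to\infty}t^{-(s+\frac12)}\|\partial_1\rho(t)\|_{\dot H^s}=\infty.
\end{equation}
In particular, $\limsup_{t\to\infty}t^{-(s+\frac12)}\|\rho(t)\|_{\dot H^{s+1}}=\infty$.
\end{theorem}

\begin{remark}
The idea of looking only at the frequencies with $k_2=1$ is taken from \cite{KY}. We replace the one-dimensional lemma used there, which rests on H\"older norms, Sobolev embedding and two ranges of exponents, by the Cauchy--Schwarz inequality.
\end{remark}

\subsection{Nonlinear instability}
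Every function $\rho_*=g(x_2)$ is a steady state. Stability of decreasing profiles under sufficiently regular perturbations is studied in \cite{Elg,CCL,Park,BJPW}, and \cite{BMN} derives nonlinear instability in the strip from linear instability when $\sup g'>0$. The next two theorems give unbounded growth without any condition on the sign of $g'$.

\begin{theorem}[{\cite[Theorem 1.4]{KY}}]\label{thm_inst_torus}
Let $\rho_*=g(x_2)\in C^\infty(\T^2)$ with $g$ odd, and let $\epsilon,k>0$. There is $\rho_0\in C^\infty(\T^2)$ with $\|\rho_0-\rho_*\|_{H^k}\le\epsilon$ whose solution, if it is smooth for all time, satisfies
\begin{equation}\label{instability}
\limsup_{t\to\infty}t^{-s/2}\|\rho(t)-\rho_*\|_{\dot H^{s+1}}=\infty\qquad\text{for every }s>0.
\end{equation}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{KY}}]\label{thm_inst_strip}
Let $\rho_*\in C^\infty(S)$ be a steady state, and let $\epsilon,\gamma>0$. There is $\rho_0\in C^\infty(S)$ with $\|\rho_0-\rho_*\|_{H^{2-\gamma}}\le\epsilon$ whose solution, if it is smooth for all time, satisfies \eqref{instability}.
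\end{theorem}

In \cite{KY}, Theorem~\ref{thm_inst_torus} is proved with layered solutions and a second variation of the energy, and Theorem~\ref{thm_inst_strip} with ``bubbles'' bounded by regular level curves, which are found by Sard's theorem. We obtain both from one elementary version of their bubble argument. It applies to data that are even in $x_1$, which is all that the two theorems require. On the torus the perturbation is an explicit trigonometric polynomial.

\subsection{Organization of the paper}
Section~\ref{sec_prelim} fixes notation and records standard facts. Section~\ref{sec_growth} contains the energy bound and the proofs of Theorems~\ref{thm_plane} and~\ref{thm_torus}. Bubbles are treated in Section~\ref{sec_bubble} and applied to instability in Section~\ref{sec_inst}.

\section{Preliminaries on the problem setting}\label{sec_prelim}

\subsection{Sobolev norms}
We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. We set $\hat f(\xi)=\frac1{2\pi}\int e^{-i\xi\cdot x}f\,dx$ on $\R^2$ and $\hat f(k)=\frac1{4\pi^2}\int e^{-ik\cdot x}f\,dx$ on $\T^2$. As in \cite{KY}, $\|f\|_{\dot H^s}=\|(-\Delta)^{s/2}f\|_2\in[0,\infty]$. On $\T^2$ the zero mode is omitted, and on $S$ the power is defined through the Dirichlet eigenfunctions $e^{ik_1x_1}\sin\frac{k_2(x_2+\pi)}2$, $k_1\in\Z$, $k_2\ge1$. For $s\ge0$ we put $\|f\|_{H^s}^2=\|f\|_2^2+\|f\|_{\dot H^s}^2$.

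In all three domains $\|\partial_1f\|_{\dot H^s}\le\|f\|_{\dot H^{s+1}}$. H\"older's inequality on the frequency side gives
\begin{equation}\label{holder}
\|f\|_2^{1/s+1/\sigma}\le\|f\|_{\dot H^{-\sigma}}^{1/\sigma}\,\|f\|_{\dot H^s}^{1/s}\qquad(s,\sigma>0),
\end{equation}
where on $\T^2$ we require $f$ to have mean zero.

If $\alpha>0$ and $\int_0^\infty F(t)^{-1/\alpha}dt<\infty$, then $\limsup_{t\to\infty}t^{-\alpha}F(t)=\infty$, because $1/t$ is not integrable at infinity. So only the integral bounds in \eqref{plane_growth} and \eqref{torus_growth} need proof.

\subsection{Smooth solutions}
For a smooth solution, $\rho$, $u$ and their gradients are understood to be bounded on bounded time intervals. The flow $\Phi_t$ of $u$ is then an area-preserving diffeomorphism, and $\rho(\Phi_t(x),t)=\rho_0(x)$. Hence all norms $\|\rho\|_q$ are conserved, and in (S1) the support stays compact.

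Darcy's law says that $-u$ is the $L^2$-orthogonal projection of $(0,\rho)$ onto the divergence-free fields (tangent to the boundary, in the case of $S$). Together with \eqref{bs}, this gives
\begin{equation}\label{darcy}
-\int_\Omega\rho u_2\,dx=\|u\|_2^2=\|\partial_1\rho\|_{\dot H^{-1}}^2,\qquad \|u\|_2\le\|\rho\|_2.
\end{equation}
The last bound yields $\frac d{dt}\|\rho-\tilde\rho\|_2^2\le2\|\nabla\rho\|_\infty\|\rho-\tilde\rho\|_2^2$ for any two smooth solutions, so these are unique. Since $-\rho(x_1,-x_2,t)$ and $\rho(-x_1,x_2,t)$ solve \eqref{ipm} whenever $\rho$ does, oddness in $x_2$ and evenness in $x_1$ are preserved. In the first case $u_2$ is odd in $x_2$, so $\Phi_t$ preserves the line $\{x_2=0\}$, and on $\T^2$ also $\{x_2=\pi\}$. In the second case $u_1$ is odd in $x_1$, so on $\T^2$ and $S$ the flow preserves $\{x_1=0\}$ and $\{x_1=\pi\}$.

\section{Infinite-in-time growth}\label{sec_growth}

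We begin with the energy bound of \cite[Lemma 3.1]{KY}; for the plane see also \cite{Elg}.

\begin{lemma}\label{lem_energy}
In each of (S1)--(S3), a global smooth solution satisfies $\int_0^\infty\|u(t)\|_2^2\,dt\le C(\rho_0)$.
\end{lemma}

\begin{proof}
Let $E(t)=\int_\Omega x_2\rho\,dx$, with $x_2\in[-\pi,\pi]$ on the torus. Integration by parts and \eqref{darcy} give $E'=\int_\Omega\rho u_2\,dx=-\|u\|_2^2$. No boundary term appears, since $\rho$ has compact support in (S1) and $u_2=0$ on $\{x_2=\pm\pi\}$ otherwise. Finally, $E$ is bounded below. In (S1) the flow preserves each half-plane, so $x_2\rho\ge0$. In (S2) and (S3), $|E|\le\pi\|\rho_0\|_1$.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm_plane}}}]
Fix $t$ and write $\xi=r(\cos\theta,\sin\theta)$. We have $|\hat\rho|\le\frac1{2\pi}\|\rho_0\|_1$, and $|\hat u|=|\cos\theta|\,|\hat\rho|$ by \eqref{bs}; in particular $u\not\equiv0$. For $a,b>0$ put
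\[
w(\theta)=a\cos^2\theta+b\sin^2\theta,\qquad\text{so that}\qquad\int_0^{2\pi}\frac{d\theta}{w(\theta)}=\frac{2\pi}{\sqrt{ab}}.
\]
Use $d\xi/|\xi|=dr\,d\theta$ where $r<1/w(\theta)$, and $1/|\xi|\le w(\theta)$ elsewhere. This gives
\begin{align*}
\|\rho\|_{\dot H^{-1/2}}^2=\int_{\R^2}\frac{|\hat\rho|^2}{|\xi|}\,d\xi
&\le\|\hat\rho\|_\infty^2\int_0^{2\pi}\frac{d\theta}{w}+\int_{\R^2}w\,|\hat\rho|^2\,d\xi\\
&\le\frac{\|\rho_0\|_1^2}{2\pi\sqrt{ab}}+a\|u\|_2^2+b\|\rho_0\|_2^2.
\end{align*}
With $a=\|u\|_2^{-3/2}$ and $b=\|u\|_2^{1/2}$, each of the three terms is a constant multiple of $\|u\|_2^{1/2}$. Hence $\|\rho\|_{\dot H^{-1/2}}^8\le C(\rho_0)\|u\|_2^2$, and Lemma~\ref{lem_energy} gives \eqref{mixing}. By \eqref{holder} with $\sigma=\frac12$,
\begin{equation}\label{neg_to_pos}
\|\rho\|_{\dot H^s}^{-4/s}\le\|\rho_0\|_2^{-8-4/s}\,\|\rho\|_{\dot H^{-1/2}}^8,
\end{equation}
so \eqref{plane_growth} follows from \eqref{mixing}.
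\end{proof}

\begin{remark}\label{rmk_limit}
Since $\|\partial_t\rho\|_{\dot H^{-1}}\le\|\rho u\|_2\le\|\rho_0\|_\infty\|\rho_0\|_2$, the Cauchy--Schwarz inequality gives
\[
\|\rho(t)-\rho(t')\|_{\dot H^{-1/2}}^2\le\|\rho(t)-\rho(t')\|_{\dot H^{-1}}\|\rho(t)-\rho(t')\|_2\le C(\rho_0)|t-t'|.
\]
Thus $\|\rho(t)\|_{\dot H^{-1/2}}$ is uniformly continuous in $t$, and \eqref{mixing} forces it to tend to zero. By \eqref{neg_to_pos}, $\lim_{t\to\infty}\|\rho(t)\|_{\dot H^s}=\infty$ for every $s>0$.
\end{remark}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm_torus}}}]
By the invariance of the symmetry lines, $\rho(0,x_2,t)=0$ and $\rho\sin x_2\ge0$ at all times. Fix $t$ and let $z_n=\hat\rho(n,1)$. The first property gives $\sum_{n\in\Z}z_n=0$. Choose $\eta>0$ with $\|\rho_0\|_\infty\,|\{x\in\T^2:|\sin x_2|<\eta\}|\le\frac12\|\rho_0\|_1$. The second property and the conservation of $\|\rho\|_1$ and $\|\rho\|_\infty$ give
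\[
|z_0|\ge\frac1{4\pi^2}\int_{\T^2}|\rho|\,|\sin x_2|\,dx\ge\frac{\eta\|\rho_0\|_1}{8\pi^2}=:m>0.
\]
For $n\ne0$ the frequency $(n,1)$ has length comparable to $|n|$. Therefore
\[
\sum_{n\ne0}|z_n|^2\le C\|u\|_2^2,\qquad\sum_{n\ne0}|n|^{2s+2}|z_n|^2\le C(s)\|\partial_1\rho\|_{\dot H^s}^2.
\]
For any real $N>0$ there are at most $2N$ integers with $0<|n|\le N$, and $\sum_{|n|>N}|n|^{-2s-2}\le C(s)N^{-2s-1}$ because $s>-\frac12$. Applying Cauchy--Schwarz on these two ranges, we get
\[
m\le|z_0|\le\sum_{n\ne0}|z_n|\le CN^{1/2}\|u\|_2+C(s)N^{-s-1/2}\|\partial_1\rho\|_{\dot H^s}.
\]
In particular some $z_n$ with $n\neq0$ is nonzero, so $u\not\equiv0$. Choose $N=c(m)\|u\|_2^{-2}$ so that the first term on the right equals $m/2$. Then $\|\partial_1\rho\|_{\dot H^s}^{-2/(2s+1)}\le C(s,\rho_0)\|u\|_2^2$, and Lemma~\ref{lem_energy} gives \eqref{torus_growth}.
\end{proof}

\section{Bubble solutions}\label{sec_bubble}

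A region of excess density that avoids an invariant vertical line can never fill a horizontal circle. This keeps $\partial_1\rho$ away from zero.

\begin{proposition}\label{prop_bubble}
Let $\rho$ be a global smooth solution whose initial data satisfy (S2) or (S3) and are even in $x_1$. Suppose that there are $h\in\R$ and a nonempty open set $U\subset\Omega$, disjoint from $\{x_1=\pi\}$, such that $\rho_0>h$ in $U$ and $\rho_0=h$ on $\partial U$. Then \eqref{instability} holds for every smooth $\rho_*$ that depends only on $x_2$.
\end{proposition}

\begin{proof}
The set $U_t=\Phi_t(U)$ is also disjoint from $\{x_1=\pi\}$. So the horizontal circle through any $x\in U_t$ meets $\partial U_t$, where $\rho=h$, and hence $\rho(x,t)-h\le\int_\T|\partial_1\rho(y,x_2,t)|\,dy$. Integrating over $U_t$, we find
\[
0<\int_U(\rho_0-h)\,dx=\int_{U_t}(\rho-h)\,dx\le2\pi\|\partial_1\rho\|_1\le4\pi^2\|\partial_1\rho\|_2.
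\]
Now apply \eqref{holder} to $\partial_1\rho=\partial_1(\rho-\rho_*)$ with $\sigma=1$. By \eqref{darcy},
\[
\|\rho-\rho_*\|_{\dot H^{s+1}}^{-2/s}\le\|\partial_1\rho\|_{\dot H^s}^{-2/s}\le C\|u\|_2^2,
\]
with $C$ independent of $t$. The right side is integrable in time by Lemma~\ref{lem_energy}, and \eqref{instability} follows.
\end{proof}

\section{Instability of stratified steady states}\label{sec_inst}

It remains to place a bubble near a given steady state.

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm_inst_torus}}}]
Let $h=\max g$. Since $g$ is odd and periodic, $g(0)=g(\pi)=0$, and either $h>0$ or $g\equiv0$. In both cases $g(y)=h$ for some $y$ with $\sin y\ne0$. Put
\[
\rho_0(x)=g(x_2)+\lambda(\sin y)(1+\cos x_1)\sin x_2,
\]
with $\lambda>0$ so small that $\|\rho_0-\rho_*\|_{H^k}\le\epsilon$. This function is odd in $x_2$ and even in $x_1$. Moreover $\rho_0(\pi,x_2)=g(x_2)\le h$, while $\rho_0(0,y)=h+2\lambda\sin^2y>h$. So Proposition~\ref{prop_bubble} applies with $U=\{\rho_0>h\}$.
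\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm_inst_strip}}}]
By Lemma~\ref{lem_energy} a steady state has $u=0$, so $\rho_*=g(x_2)$ by \eqref{darcy}. We add a small bump, as in \cite{KY}. Let $B_\lambda$ be the open disc of radius $\lambda\in(0,1)$ about the origin, and take a radial $\varphi\in C_c^\infty(B_1)$ with $\varphi(0)=1$. With $A=\|g'\|_\infty$, set
\[
f(x)=(A+1)\lambda\,\varphi(x/\lambda),\qquad\rho_0=\rho_*+f,\qquad h=g(0)+A\lambda.
\]
Then $\rho_0\le h$ on $\partial B_\lambda$ and $\rho_0(0)=h+\lambda$. So Proposition~\ref{prop_bubble} applies with $U=B_\lambda\cap\{\rho_0>h\}$. To check smallness we may assume $\gamma<2$. By scaling, $\|f\|_2=C\lambda^2$ and $\|\Delta f\|_2$ does not depend on $\lambda$. Hence
\[
\|f\|_{H^{2-\gamma}}\le\|f\|_2+\|f\|_2^{\gamma/2}\|\Delta f\|_2^{1-\gamma/2}\le C\lambda^\gamma,
\]
which is at most $\epsilon$ for small $\lambda$.
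\end{proof}

\end{document}
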